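\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title[The discontinuous transition in the edge-2star model]
{A short proof of the discontinuous transition in the edge-2star model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radin and Sadun showed that the edge-2star model has a discontinuous
transition along a line segment at edge density $1/2$. On either side
of the segment the entropy-optimal graphon is unique, bipodal and
analytic in the constraints, and on the segment there are exactly two
optimal graphons. We give a short proof that uses neither multipodality
nor any variational equation for general graphons. Averaging over two
sets of vertices reduces the problem to one in three variables, which
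is settled by concavity. The same proof works along the entire upper
boundary of the model.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main
theorem of Radin and Sadun on the edge-2star model
\cite[Theorem 1]{RS2}, including the bipodality and analyticity of the
optimizers. The model describes large dense graphs with prescribed
densities of edges and of 2stars (paths with two edges). The theorem
says that, when the 2star density is nearly maximal, the structure of
such a graph jumps as the edge density crosses $1/2$.

\subsection{The result}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$. Its
degree function, edge density and reduced 2star density are
\[
D_g(x)=\int_0^1 g(x,y)\,dy,\qquad e(g)=\int_0^1 D_g,\qquad
\tilde t(g)=\int_0^1 D_g^2-e(g)^2 .
\]
Omitting an immaterial factor of $1/2$, its entropy is
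\[
S(g)=\iint H(g(x,y))\,dx\,dy,\qquad H(p)=-p\ln p-(1-p)\ln(1-p).
\]
A graphon is \emph{optimal} if it maximizes $S$ among all graphons with
the same $(e,\tilde t)$. When counting graphons we identify those at
cut distance zero. A graphon is \emph{bipodal}, with parameters
$(a,b,c,d)$, if there is a set $A$ of measure $c$ such that $g$ takes
the values $a$, $d$ and $b$, respectively, on the three \emph{blocks}
\[
A\times A,\qquad (A\times A^c)\cup(A^c\times A),\qquad A^c\times A^c .
\]

A \emph{clique} is a graphon $\one_{A\times A}$, and an
\emph{anti-clique} is the complement $1-\one_{A\times A}$ of a clique.
Complementation preserves $S$ and $\tilde t$ and replaces $e$ by $1-e$.
The clique of edge density $e$ has reduced 2star density
\[
M(e)=e^{3/2}-e^2,
\]
and the upper boundary of the model is the curve on which
\[
\Delta:=\max\{M(e),M(1-e)\}-\tilde t
\]
vanishes. We call a graphon \emph{clique-like} if it is within
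$3\Delta$ of a clique in $L^1$, and \emph{anti-clique-like} if its
complement is clique-like. This is a quantitative form of the
definition in \cite{RS2}, which asks only that the degree functions be
close in $L^1$.

\begin{theorem}\label{main}
The curve $\{\Delta=0,\ 0<e<1\}$ has an open neighborhood $V$ in the
$(e,\tilde t)$-plane such that, at every point of
$U=V\cap\{\Delta>0\}$:
\begin{itemize}
\item If $e>\frac12$, there is exactly one optimal graphon, and it is
clique-like.
\item If $e<\frac12$, there is exactly one optimal graphon, and it is
anti-clique-like.
\item If $e=\frac12$, there are exactly two optimal graphons, a
clique-like graphon and its complement.
\end{itemize}
All of these graphons are bipodal. The parameters of the clique-like
one are analytic functions of $(e,\tilde t)$ for $e\ge\frac12$, and
those of the anti-clique-like one are analytic for $e\le\frac12$.
\end{theorem}

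The open set $U$ contains a segment of the line $e=\frac12$ ending at
$\tilde t=M(\frac12)=\frac{\sqrt2-1}{4}$. Near that segment, Theorem
\ref{main} is the theorem of Radin and Sadun. The rest of the upper
boundary requires no additional argument. We do not revisit the other
results of \cite{RS2}, such as those for small $\tilde t$.

\subsection{Background and method}

The large deviation principle of Chatterjee and Varadhan \cite{CV}
turns the counting of constrained graphs into the maximization of $S$,
and a unique optimal graphon describes all but an exponentially small
fraction of those graphs \cite{RS1,RS2}. For edges and 2stars, the
upper boundary goes back to Ahlswede and Katona \cite{AK}. Kenyon,
Radin, Ren and Sadun \cite{KRRS} derived an Euler--Lagrange equation
for optimal graphons and deduced that they are multipodal, that is,
step functions. They also proved that there are at least two optimal
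graphons on the upper part of the line $e=\frac12$.

The proof in \cite[Section 3]{RS2} starts from the existence of an
optimizer, its Euler--Lagrange equation and its multipodality. It
estimates two diverging Lagrange multipliers, confines the degrees to
three clusters by means of a fixed-point equation, eliminates the
middle cluster, and shows that each remaining cluster is a single
point. Uniqueness then rests on the nondegeneracy of a system of six
equations.

We replace these steps by a direct comparison, valid for every graphon
at a small distance $m$ from a clique, and by a Hessian that is
dominated by its diagonal. The comparison goes as follows. Split the
vertices according to whether their degree exceeds $\frac12$, and
average the graphon over the three resulting blocks. This lowers
$\tilde t$, but it gains more than $3\ln(1/m)$ in entropy per unit of
$\tilde t$ lost. Then move the averaged graphon toward the clique. This
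restores $\tilde t$ at a cost per unit of at most about
$(2/\sqrt e)\ln(1/m)$. Since $2\sqrt2<3$, the bipodal graphon that
results is better than the one we started with.

The plan of averaging over blocks and then repairing the constraint
comes from Neeman, Radin and Sadun \cite{NRS}, who used it, along with
a Hessian argument for uniqueness, in the edge-triangle model just
below the Erd\H{o}s--R\'enyi curve. What makes it short here is the
split at degree $\frac12$, the pointwise inequality
\eqref{eq:pointwise}, and the coordinates of Section \ref{sec:coords}.
The idea of deciding between cliques and anti-cliques by monotonicity
in $e$ is taken from \cite{RS2}, as is the compactness argument behind
Lemma \ref{lem:near}. A different approach to nearly extreme
constraints, based on Lagrange multipliers for graphons, is developed
for edges and triangles in \cite{RS3}.

Section \ref{sec:old} states the two earlier results that we use,
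neither of which involves entropy. Section \ref{sec:large} contains the
proof of Theorem \ref{main}.

\section{Old results about the upper boundary}\label{sec:old}

The first result is that the space of graphons is compact in the cut
distance, with $e$ and $\tilde t$ continuous \cite{LS,Lov}. The second
identifies the extremal graphons.

\begin{theorem}[{\cite{AK}, \cite[Theorem 4.1]{KRRS}}]\label{thm:AK}
A graphon that maximizes $\tilde t$ for its edge density is a clique or
an anti-clique.
\end{theorem}

For $\frac12<e<1$ only the clique is extremal, because
\[
M(e)-M(1-e)=(\sqrt e-\sqrt{1-e})(1-\sqrt e)(1-\sqrt{1-e})>0 .
\]
To measure how far a graphon $g$ is from a clique, we set
\[
A_g=\{x: D_g(x)>\tfrac12\},\qquad
m(g)=\|g-\one_{A_g\times A_g}\|_1 .
\]

\begin{lemma}\label{lem:near}
Let $\frac12\le e_0<1$ and $\epsilon>0$. If $(e(g),\tilde t(g))$ is
sufficiently close to $(e_0,M(e_0))$, then either $m(g)\le\epsilon$, or
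$e_0=\frac12$ and $m(1-g)\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $g_n$ are counterexamples whose densities tend to
$(e_0,M(e_0))$. Passing to a subsequence, and complementing if
necessary when $e_0=\frac12$, we may assume that they converge in cut
distance to a clique. Thus there are sets $B_n$ of measure $\sqrt{e_0}$
such that $g_n-\one_{B_n\times B_n}\to0$ in cut norm. This difference
has constant sign on each of the four rectangles determined by $B_n$,
so it also tends to $0$ in $L^1$. Hence
$D_{g_n}-\sqrt{e_0}\,\one_{B_n}\to0$ in $L^1$. As $\sqrt{e_0}>\frac12$,
the measure of $A_{g_n}\triangle B_n$ tends to $0$. Therefore
$m(g_n)\to0$, a contradiction.
\end{proof}

\section{Optimal graphons near the upper boundary}\label{sec:large}

Fix $e_0\in[\frac12,1)$. Throughout this section $\epsilon>0$ is
sufficiently small in terms of $e_0$, and the constants in $O(\cdot)$
depend only on $e_0$.

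\subsection{Coordinates}\label{sec:coords}

We describe a bipodal graphon by its edge density and by its $L^1$
distances from $\one_{A\times A}$ on the three blocks. The blocks have
areas
\[
(w_1,w_2,w_3)=(c^2,\ 2c(1-c),\ (1-c)^2),
\]
and the distances are
\[
z=(z_1,z_2,z_3)=(w_1(1-a),\ w_2d,\ w_3b).
\]
Since $c^2=e+z_1-z_2-z_3$, the areas $w_i$ and the parameters
$(a,b,c,d)$ are analytic functions of $(e,z)$ near $(e_0,0)\in\R^4$,
and the $w_i$ are bounded away from $0$ there. Write
$|z|=z_1+z_2+z_3$. Every point of
\[
Q=\{(e,z):\ |e-e_0|<\epsilon,\ \ z_1,z_2,z_3\ge0,\ \ |z|\le\epsilon\}
\]
determines a bipodal graphon $G_{e,z}$.

With $r=z_2/2+z_3$, the two degrees of $G_{e,z}$ are $(e-r)/c$ and
$r/(1-c)$. Its reduced 2star density is therefore
\[
T(e,z)=\frac{(e-r)^2}{c}+\frac{r^2}{1-c}-e^2
=M(e)-\frac{\sqrt e}{2}\,(z_1+z_2+3z_3)+O(|z|^2),
\]
and its entropy is
\[
\Sigma(e,z)=\sum_i w_iH(z_i/w_i)=\sum_i z_i\ln(1/z_i)+R(e,z),
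\]
where $R=\sum_i\bigl[z_i\ln w_i-(w_i-z_i)\ln(1-z_i/w_i)\bigr]$.
Both $T$ and $R$ are analytic in a full neighborhood of $(e_0,0)$, so
their first and second derivatives are $O(1)$ on $Q$. Since
$0.35<\sqrt{e_0}/2<\frac12$, we have
\begin{equation}\label{eq:slope}
0.35\le-\frac{\partial T}{\partial z_i}\le2
\quad\text{on }Q,\qquad i=1,2,3.
\end{equation}

\subsection{Reduction to bipodal graphons}

\begin{theorem}\label{thm:reduce}
Let $g$ be a graphon with edge density $e$, where $|e-e_0|<\epsilon$
and $m(g)\le\epsilon$. Then there is a point $(e,z)\in Q$ with
$T(e,z)=\tilde t(g)$ such that either $g=G_{e,z}$ up to relabeling, or
$S(g)<\Sigma(e,z)$.
\end{theorem}

\begin{proof}
Let $m=m(g)$, and let $\bar g$ be obtained by averaging $g$ over each of
the three blocks determined by $A_g$. Up to relabeling,
$\bar g=G_{e,z}$ with $|z|=m$. If $g=\bar g$ we are done, so assume
otherwise. Then $m>0$, and we put $L=\ln(1/m)$. There are three steps:
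\begin{enumerate}
\item Replacing $g$ by $\bar g$ strictly increases $S+3L\tilde t$.
\item Replacing $z$ by $\lambda z$, where $0\le\lambda\le1$, does not
decrease $S+3L\tilde t$.
\item Some such $\lambda$ restores the original value of $\tilde t$.
\end{enumerate}

\medskip

\noindent{\bf Step 1:} Let $f=D_g-D_{\bar g}$ and $v=\int f^2$. On each
of $A_g$ and $A_g^c$, the function $D_{\bar g}$ is the average of
$D_g$, and $D_g$ takes values in an interval of length $\frac12$. Hence
\[
|f|\le\tfrac12,\qquad \int f=0,\qquad
\tilde t(g)-\tilde t(\bar g)=v\le\tfrac12\|g-\bar g\|_1\le m .
\]
The gain in entropy is
\[
S(\bar g)-S(g)=\iint\KL(g,\bar g)>0,\qquad
\KL(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.
\]
(On a block where $\bar g$ is $0$ or $1$ we have $g=\bar g$ almost
everywhere, and the integrand is $0$.) For every real $s$, Jensen's
inequality gives the standard bound
\[
\KL(p,q)\ge ps-\ln(1-q+q\exp s)\ge ps-q(\exp s-1).
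\]
Using $\exp s-1\le s+s^2\exp|s|$, and then the symmetry
$(p,q,s)\mapsto(1-p,1-q,-s)$, we obtain
\begin{equation}\label{eq:KL}
\KL(p,q)\ge(p-q)s-\min\{q,1-q\}\,s^2\exp|s| .
\end{equation}

Now take $p=g(x,y)$, $q=\bar g(x,y)$ and $u=f(x)+f(y)$. We claim that
\begin{equation}\label{eq:pointwise}
\KL(p,q)\ge1.6L\,\bigl[(p-q)u-10^4f(x)^2f(y)^2\bigr]-CL^2m^{0.04}u^2,
\end{equation}
where $C>0$ depends only on $e_0$. If $|u|\le0.6$, this follows from
\eqref{eq:KL} with $s=1.6Lu$, because $\min\{q,1-q\}=O(m)$ and
$\exp|s|\le m^{-0.96}$. If $|u|>0.6$, then $|f(x)|$ and $|f(y)|$ both
exceed $0.1$, while $(p-q)u\le1$. The right-hand side of
\eqref{eq:pointwise} is then negative, so the claim holds in this case
too.

The integrals of $(p-q)u$, $u^2$ and $f(x)^2f(y)^2$ over the unit
square are $2v$, $2v$ and $v^2\le mv$. Integrating \eqref{eq:pointwise}
therefore gives
\[
S(\bar g)-S(g)\ge Lv\,\bigl(3.2-O(m)-O(Lm^{0.04})\bigr)\ge3.1Lv,
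\]
since $m\le\epsilon$. The left-hand side is positive even if $v=0$, so
it strictly exceeds $3Lv$, as required.

\medskip

\noindent{\bf Step 2:} We have
$\lambda z_i\ln(1/(\lambda z_i))\ge\lambda z_i\ln(1/z_i)$, and
$\sum_i z_i\ln(1/z_i)\le m\ln(3/m)$ by concavity. As $L$ is large,
\begin{align*}
\Sigma(e,z)-\Sigma(e,\lambda z)
&\le(1-\lambda)\,m\,(L+O(1))\\
&\le3L\cdot0.35\,(1-\lambda)\,m\\
&\le3L\,\bigl(T(e,\lambda z)-T(e,z)\bigr),
\end{align*}
where the last line uses \eqref{eq:slope}.

\medskip

\noindent{\bf Step 3:} The first two steps show that
\begin{equation}\label{eq:compare}
S(g)+3L\,\tilde t(g)<\Sigma(e,\lambda z)+3L\,T(e,\lambda z)
\qquad(0\le\lambda\le1).
\end{equation}
Since $\Sigma(e,0)=0\le S(g)$, the case $\lambda=0$ gives
$T(e,0)>\tilde t(g)$. On the other hand,
$T(e,z)=\tilde t(g)-v\le\tilde t(g)$. So $T(e,\lambda z)=\tilde t(g)$
for some $\lambda\in(0,1]$, and for this $\lambda$ the inequality
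\eqref{eq:compare} reads $S(g)<\Sigma(e,\lambda z)$.
\end{proof}

\subsection{The best bipodal graphon}

Write $\delta=M(e)-\tilde t$, which equals $\Delta$ when
$e\ge\frac12$, and consider the open set
\[
P=\{(e,\tilde t):\ |e-e_0|<\epsilon,\ \ 0<\delta<\epsilon/3\}.
\]

\begin{theorem}\label{thm:best}
For $(e,\tilde t)\in P$, the function $\Sigma(e,\cdot)$ has a unique
maximizer $z(e,\tilde t)$ on
\[
Z=\{z:\ (e,z)\in Q,\ T(e,z)=\tilde t\}.
\]
This maximizer is analytic on $P$, has positive coordinates, and
satisfies $|z|<3\delta$. If $e_0=\frac12$, the maximum value
$\sigma(e,\tilde t)$ satisfies $\partial_e\sigma>0$ on $P$.
\end{theorem}

\begin{proof}
We prove existence, uniqueness, analyticity and monotonicity in turn.
Gradients and Hessians are taken with respect to $z$.

\medskip

\noindent{\bf Step 1:} By \eqref{eq:slope},
$0.35|z|\le M(e)-T(e,z)\le2|z|$ on $Q$. Hence the compact set $Z$ is
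nonempty, by the intermediate value theorem, and
\begin{equation}\label{eq:size}
\delta/2\le|z|<3\delta<\epsilon\qquad\text{for }z\in Z.
\end{equation}
Let $z$ be a maximizer. If some $z_i$ vanished, we could raise it to a
small $\eta>0$ and stay in $Z$ by lowering a positive coordinate by at
most $6\eta$. This would gain $\eta\ln(1/\eta)$ in entropy and lose at
most a fixed multiple of $\eta$, which is impossible. So all
coordinates are positive, and there is a $\beta\in\R$ with
\begin{equation}\label{eq:lagrange}
\nabla\Sigma+\beta\nabla T=0,\qquad T=\tilde t .
\end{equation}

\medskip

\noindent{\bf Step 2:} Conversely, let $(z,\beta)$ be \emph{any}
solution of \eqref{eq:lagrange} with $z\in Z$ and all $z_i>0$. By
\eqref{eq:size}, the largest coordinate $z_i$ lies between $\delta/6$
and $3\delta$, so $\partial\Sigma/\partial z_i=\ln(1/\delta)+O(1)$.
With \eqref{eq:slope}, this gives
\begin{equation}\label{eq:beta}
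\tfrac13\ln(1/\delta)\le\beta\le3\ln(1/\delta).
\end{equation}
On the convex set $\{z': z'_i>0,\ |z'|<3\delta\}$, the Hessian of
$\Sigma+\beta T$ is therefore
\[
N=-\operatorname{diag}(1/z'_1,\,1/z'_2,\,1/z'_3)+O(\ln(1/\delta)).
\]
This is negative definite, since $1/z'_i>1/(3\delta)$ and $\delta$ is
small. The critical point $z$ is thus the unique maximizer of
$\Sigma+\beta T$ on the closure of that set. The closure contains $Z$,
on which $T$ is constant, so $z$ is the unique maximizer of $\Sigma$ on
$Z$.

\medskip

\noindent{\bf Step 3:} The Jacobian of the system \eqref{eq:lagrange}
with respect to $(z,\beta)$ is
\[
\begin{pmatrix}N&\nabla T\\ (\nabla T)^{\top}&0\end{pmatrix},
\]
which is invertible because $N$ is definite and $\nabla T\ne0$. The
analytic implicit function theorem continues the solution to nearby
values of $(e,\tilde t)$. By Step 2, the continued solution is the
maximizer there. Hence $z(e,\tilde t)$ and $\sigma$ are analytic.

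\medskip

\noindent{\bf Step 4:} By the chain rule and \eqref{eq:lagrange},
\[
\partial_e\sigma=\partial_eR+\beta\,\partial_eT .
\]
If $e_0=\frac12$, then
$\partial_eT(e_0,0)=M'(\frac12)=\frac{3\sqrt2}{4}-1>0.06$, so
$\partial_eT\ge0.05$ on $Q$. Since $\partial_eR=O(1)$ and $\beta$ is
large by \eqref{eq:beta}, it follows that $\partial_e\sigma>0$.
\end{proof}

\subsection{Cliques versus anti-cliques}

\begin{proof}[Proof of Theorem \ref{main}]
For each $e_0\in[\frac12,1)$, fix $\epsilon$ as above. Choose an open
disc centered at $(e_0,M(e_0))$ on which Lemma \ref{lem:near} applies,
$|e-e_0|<\epsilon$, and $\delta<\epsilon/3$. If $e_0>\frac12$, we also
require the disc to miss the line $e=\frac12$. Let $V$ be the union of
these discs and their images under $e\mapsto1-e$.

By symmetry it is enough to treat a point $(e,\tilde t)$ of one of the
chosen discs with $e\ge\frac12$ and $\Delta>0$. Such a point lies in
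$P$. By Theorem \ref{thm:best}, the bipodal graphon
$G=G_{e,z(e,\tilde t)}$ has these densities, is clique-like, has
analytic parameters, and has entropy $\sigma(e,\tilde t)>0$. Let $g$ be
any graphon with the same densities and with $S(g)\ge S(G)$.

If $m(g)\le\epsilon$, then Theorems \ref{thm:reduce} and \ref{thm:best}
show that $g=G$ up to relabeling.

Otherwise $e_0=\frac12$ and $m(1-g)\le\epsilon$, by Lemma
\ref{lem:near}. Applied to $1-g$, Theorem \ref{thm:reduce} gives a
point $(1-e,z)\in Q$ with $T(1-e,z)=\tilde t$ and
$\Sigma(1-e,z)\ge S(g)>0$. In particular $z\ne0$, so $\tilde t<M(1-e)$.
Since $M$ is increasing near $\frac12$, the whole segment from
$(1-e,\tilde t)$ to $(e,\tilde t)$ lies in $P$. Theorem \ref{thm:best}
now gives
\[
S(g)\le\Sigma(1-e,z)\le\sigma(1-e,\tilde t)\le\sigma(e,\tilde t)=S(G),
\]
and all three inequalities must be equalities. The third forces
$e=\frac12$, and the first two then force $1-g=G$ up to relabeling.

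Thus $G$ is optimal. It is the only optimal graphon when $e>\frac12$,
and the optimal graphons when $e=\frac12$ are $G$ and $1-G$. These two
are distinct, since the degrees of $G$ are close to $0$ and $1/\sqrt2$,
while those of $1-G$ are close to $1$ and $1-1/\sqrt2$.
\end{proof}

\end{document}
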